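# Slow entropy and Ratner's invariant for horocycle flows in variable curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the polynomial growth invariants of the horocycle flow of a closed negatively curved surface. Let $D$ be the topological entropy of the geodesic flow divided by the Lyapunov exponent of its measure of maximal entropy. The polynomial entropy of the horocycle flow is $3$ and its slow entropy is $2+D$, so the two agree exactly when the curvature is constant. For a product of $k\ge2$ horocycle flows in the Margulis parametrization, not all of constant curvature, Ratner's invariant of Kakutani equivalence is $2k-2+D_1+\dots+D_k$. In each genus at least two, $D$ takes every value in $(0,1]$.

**Contents.** 1. Introduction. 2. Horocycle flows. 3. Polynomial invariants. 4. The entropies $h_{\rm pol}$ and $h_{\rm slow}$. 5. Ratner's invariant $\mathbf e$. 6. The values of $D$.

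## 1. Introduction

The horocycle flow of a closed oriented surface of negative curvature moves unit vectors along the strong unstable leaves of the geodesic flow. It has two usual parametrizations, by arc length and by the Margulis measure. Both give minimal, uniquely ergodic, mixing flows of zero entropy [M1, M2].

Three invariants measure the polynomial complexity of such a flow. The polynomial entropy $h_{\rm pol}$ [Mar] is invariant under topological conjugacy. The slow entropy $h_{\rm slow}$ of Katok and Thouvenot [KT] is invariant under measurable isomorphism. Ratner's invariant $\mathbf e$ [R3] is invariant under Kakutani equivalence, and vanishes for standard (zero entropy loosely Bernoulli) flows.

In constant curvature, Ratner showed that the horocycle flow is standard, that its square is not, and that its Cartesian powers are pairwise inequivalent [R1, R2, R3]. Kanigowski, Vinhage and Wei obtained $h_{\rm pol}=h_{\rm slow}=3$, and $\mathbf e=3k-3$ for a product of $k$ factors [KVW1, KVW2]. In variable curvature the flow is still standard [R1, KVW3], and the divergence of its orbits was studied in [FO, DKW]. This divergence is no longer described by polynomials. To our knowledge, neither entropy had been computed in this setting, and it was not known whether the square is standard.

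We determine both entropies, and Ratner's invariant of the products. Set $D=h_{\rm top}/\chi$, where $h_{\rm top}$ is the topological entropy of the geodesic flow and $\chi$ is the positive Lyapunov exponent of its measure of maximal entropy. In Section 4 we show, for both parametrizations, that $h_{\rm pol}=3$ and $h_{\rm slow}=2+D$. In Section 5 we show, for the Margulis parametrization, that a product of $k\geq 2$ factors has $\mathbf e=2k-2+\sum D_i$ as soon as one factor has nonconstant curvature. In Section 6 we show that $D$ ranges over $(0,1]$.

Thus the variational principle for slow entropy fails for every metric of nonconstant curvature. Other failures are given in [KVW1, COVZ, CV]. Moreover, the squares of horocycle flows represent a continuum of Kakutani classes. A smooth uncountable family had been built by successive conjugations in [Be].

## 2. Horocycle flows

### 2.1. Definition and description

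Let $S$ be a closed connected oriented $C^\infty$ surface with curvature $K<0$. Put $X=T^1S$, $\widetilde X=T^1\widetilde S$ and $\Gamma=\pi_1(S)$, and let $g_t$ be the geodesic flow. Rescaling the metric changes none of our invariants, so until Section 6 we assume $h_{\rm top}=1$.

The letters $c,C$ denote positive constants depending only on the surfaces involved, and $a\asymp b$ means $ca\le b\le Ca$. We use the following classical facts.

**1. Lengths.** The strong stable and unstable foliations are $C^1$ [HP]. The length $|J|$ of an arc in one of their leaves is the length of its projection to $S$. The geodesic flow expands unstable lengths at a rate $\varphi$ and contracts stable lengths at a rate $\psi$. These are $C^1$ functions on $X$, with values in some interval $[\alpha,\beta]\subset(0,\infty)$. They have the same integral for every $g_t$-invariant measure, and $\dot\varphi+\varphi^2+K=0$.

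Distortion is bounded. If $J$ is a stable arc containing $z$, $t\geq0$, and $g_{-t}J$ has bounded length, then
$$|g_{-t}J|\asymp|J|\exp\int_{-t}^0\psi(g_rz)\,dr.\tag{1}$$

**2. Margulis measures** [Mg, M1]. Parametrizing unstable and stable leaves by these measures gives continuous flows $u_s$ and $v_b$ such that
$$g_tu_s=u_{e^ts}g_t,\qquad g_tv_b=v_{e^{-t}b}g_t.$$
A holonomy $z\mapsto g_{\tau(z)}v_{b(z)}z$ between unstable leaves has Jacobian $e^{\tau(z)}$ for the Margulis measures. The symmetric statement holds for stable leaves.

The measure of maximal entropy $\mu$ has full support, is mixing for $g_t$, and is invariant under $u_s$. For $x\in\widetilde X$, the map $(q,a,b)\mapsto u_qg_av_bx$ is a homeomorphism from $\mathbb R^3$ onto an open set. In these coordinates the lift of $\mu$ has a density independent of $q$, which is $\asymp1$ for bounded $a,b$.

A stable or unstable arc $J$ of Margulis measure $r\ge1$ has length $\asymp r$. Flowing a shorter arc until it has measure one gives
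$$cr^\beta\le|J|\le Cr^\alpha\qquad(0<r\le2).\tag{2}$$

**3. The number $D$.** We have $D=1/\chi$ with $\chi=\int\psi\,d\mu$. Ruelle's inequality gives $D\le1$. If $D=1$, then $\mu$ is the equilibrium state of $-\varphi$, which is the Liouville measure [BR]. By Katok's theorem [Ka], the Liouville measure has maximal entropy only in constant curvature. Hence $D=1$ if and only if $K$ is constant.

**4. The two parametrizations.** Let $\theta(x,s)$ be either $s$, or the signed length of the unstable arc from $x$ to $u_sx$. The horocycle flow $f_t$ is defined by $f_{\theta(x,s)}x=u_sx$. Its invariant probability measure is
$$\nu(A)=c\int_X\int_0^1\mathbf 1_A(u_sx)\,d_s\theta(x,s)\,d\mu(x).$$
In particular,
$$\nu(A)\le C\mu(u_{[-1,0]}A).\tag{3}$$

### 2.2. The dynamics in the neighborhood of a horocycle

Let $x,y\in\widetilde X$. For every $s$, with at most one exception, the weak stable leaf of $u_sx$ meets the unstable leaf of $y$ in exactly one point. This defines functions $\sigma,\tau,b$ by
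$$u_{\sigma(s)}y=g_{\tau(s)}v_{b(s)}u_sx.$$
The *lag* between the two orbits is $\Delta(s)=\theta(y,\sigma(s))-\theta(x,s)$.

For $L\geq 1$, let $\Lambda_L(x,b)$ be the length of the stable arc joining $g_{-\log L}x$ to $g_{-\log L}v_bx$. This arc has Margulis measure $L|b|$. The *shear* of the pair $(x,y)$ at time $s$ and scale $L$ is
$$\Lambda(s,L)=\Lambda_L(u_sx,b(s)).$$

The identity $\sigma'=e^\tau$ below is due to Feldman and Ornstein [FO]. The interpretation of $\tau$ as an area is also classical [Ot, KB].

**Proposition 2.1.** *There is $c_0>0$ such that, if $L\ge1$ and $L|b(s_0)|\le c_0$, the following holds on $I=[s_0-L,s_0+L]$, with $\Lambda=\Lambda(s_0,L)$.*

1. *The functions $\sigma,\tau,b$ are defined and continuous, $\sigma'=e^\tau$, and $|b|\le2|b(s_0)|$.*
2. *The function $\tau$ is monotone. For every subinterval $I'$ of length $\ell$,*
$$c(\ell/L)^\beta\Lambda\le\operatorname{osc}_{I'}\tau\le C\Lambda\le1.$$
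3. *If $|\tau|\le2$ on $I$, there is a function $w\asymp1$ such that, for $s,s'\in I$,*
$$\Delta(s')-\Delta(s)=\int_s^{s'}w\,\tau\,d\theta(x,\cdot)+O(\Lambda).$$

*Proof.* Applying $g_{-\log L}$ to both points divides $s$ and $\sigma$ by $L$, multiplies $b$ by $L$, and preserves $\tau$. Moving $y$ along its geodesic adds a constant to $\tau$. So for the first two assertions we may assume $L=1$ and $\tau(s_0)=0$.

By compactness, if $c_0$ is small, the three functions are defined on $I$ and $|\tau|\le\log2$. The same is true for every horocycle between those of $x$ and $y$. The holonomy rule for the Margulis measures now gives the first assertion.

Let $\rho(s)$ be the length of the stable arc from $u_sx$ to $v_{b(s)}u_sx$. The contact form vanishes on strong leaves and equals $dt$ along the geodesic flow. By Stokes' formula, $\tau(s')-\tau(s)$ is, up to a fixed sign, the symplectic area of the rectangle of geodesics bounded by the two horocycles and the two stable arcs at $s$ and $s'$. Thus $\tau$ is monotone. Since the foliations are $C^1$ and transverse,
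$$\rho(s)\asymp\rho(s_0),\qquad |\tau(s')-\tau(s)|\asymp\int_s^{s'}\rho\,dl\quad(s<s'),\tag{4}$$
where $dl$ is unstable length. Together with (2), this gives the second assertion.

For the Margulis parametrization, the third assertion follows from $\Delta'=e^\tau-1$. For arc length, return to the original scale and put $z=u_sx$ and $z'=v_{b(s)}z$. The holonomy multiplies unstable length at $z$ by
$$\exp\Big(\int_0^\infty\big(\varphi(g_tz)-\varphi(g_tz')\big)dt+\int_0^{\tau(s)}\varphi(g_tz')\,dt\Big).$$
The first integral is $O(\rho(s))$ because $\varphi$ is Lipschitz. The factor is therefore $1+w\tau+O(\rho)$, with $w\asymp1$. After decreasing $c_0$, we can apply (4) on each unit subinterval of $I$. This yields $\int_I\rho\,dl\le C\operatorname{osc}_I\tau\le C\Lambda$. ∎

**Lemma 2.2.** *There is $c_1\in(0,c_0/2]$, $c_1\leq 1$, with the following property. Suppose that $\gamma\in\Gamma$ and*
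$$u_py=u_qg_av_bu_sx,\qquad \gamma u_{p'}y=u_{q'}g_{a'}v_{b'}u_{s'}x.$$
*If $|a|,|a'|\le c_1$, if $|b|,|b'|\le c_1/L$, and if $|q|,|q'|,|s-s'|,|p-p'|\le c_1L$, then $\gamma=1$.*

*Proof.* Put $z=g_{-\log L}u_py$. After applying $g_{-\log L}$, the two identities join $z$ to $\gamma z$ by eight moves along $u$, $g$ and $v$, each with parameter at most $c_1$. For small $c_1$, the resulting displacement is less than that of any nontrivial deck transformation. ∎

**Lemma 2.3.** *For $\mu$-almost every and $\nu$-almost every $x$, and for all fixed $r>0$ and $\eta\in[0,1)$,*
$$\operatorname{Leb}\{b:\Lambda_T(x,b)\le rT^{\eta-1}\}=T^{-1-(1-\eta)D+o(1)}\qquad(T\to\infty).$$

*Proof.* Suppose that the backward averages of $\psi$ along the geodesic of $x$ tend to $\chi$. This holds on a $u$-invariant set of full $\mu$-measure, which has full $\nu$-measure by (3).

The set in the statement is an interval containing $0$. Let $b$ be one of its endpoints, and write $T|b|=e^{-t}$. The corresponding stable arc has Margulis measure one at geodesic time $-\log T-t$. By (1),
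$$\int_{-\log T-t}^{-\log T}\psi(g_{t'}x)\,dt'=(1-\eta)\log T+O(1).$$
Hence $t=O(\log T)$, and the integral equals $\chi t+o(\log T)$. Therefore $t=(1-\eta)D\log T+o(\log T)$. ∎

## 3. Polynomial invariants

### 3.1. Definitions

Let $f_t$ be a continuous flow on a compact metric space, with an ergodic probability measure. Let $\mathcal P$ be a finite measurable partition.

Let $N_T^{\rm top}(\delta)$ be the least number of $\delta$-balls for the Bowen metric $\max_{0\le t\le T}d(f_tx,f_ty)$ needed to cover the space. The *polynomial entropy* is
$$h_{\rm pol}=\lim_{\delta\to0}\limsup_{T\to\infty}\frac{\log N_T^{\rm top}(\delta)}{\log T}.$$

The Hamming distance between $x$ and $y$ is the proportion of $t\in[0,T]$ for which $f_tx$ and $f_ty$ lie in different atoms of $\mathcal P$. Let $N_T^{\rm Ham}(\mathcal P,\varepsilon)$ be the least number of Hamming $\varepsilon$-balls covering a set of measure greater than $1-\varepsilon$. The *slow entropy* at the polynomial scale is
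$$h_{\rm slow}=\sup_{\mathcal P}\lim_{\varepsilon\to0}\limsup_{T\to\infty}\frac{\log N_T^{\rm Ham}(\mathcal P,\varepsilon)}{\log T}.$$

Two points $x,y$ are *$(\varepsilon,\mathcal P)$-matchable* on $[0,T]$ if there is an increasing absolutely continuous bijection $m:A\to A'$, between subsets of $[0,T]$ of measure greater than $(1-\varepsilon)T$, such that
$$|m'(t)-1|<\varepsilon,\qquad \mathcal P(f_tx)=\mathcal P(f_{m(t)}y)\qquad(t\in A).$$
The points matchable with a given point form a *Ratner ball*. Define $N_T^{\rm Rat}$ like $N_T^{\rm Ham}$, using these balls. *Ratner's invariant* is
$$\mathbf e=\sup_{\mathcal P}\lim_{\varepsilon\to0}\liminf_{T\to\infty}\frac{\log N_T^{\rm Rat}(\mathcal P,\varepsilon)}{\log T}.$$
Two flows are Kakutani equivalent if one is isomorphic to an integrable time change of the other. Such flows have the same invariant $\mathbf e$ ([R3], see also [KVW2, §2]).

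All our estimates hold for every large $T$, so upper and lower limits give the same values.

### 3.2. Blocks of a matching

We reduce a matching to one long block by summing over scales, a strategy that goes back to [R2, R3] and [KVW2].

Consider $k\ge1$ surfaces. In this subsection and in Section 5, $X$, $\widetilde X$, $\Gamma$ and $\mu$ denote products, and $U_s$ and $g_t$ denote the diagonal Margulis horocycle flow and the diagonal geodesic flow. A pair $x,y\in\widetilde X$ defines functions $\sigma_i,\tau_i,b_i,\Lambda_i$ in each factor. We put $|b|=\max_i|b_i|$. For $E\subset\mathbb R$, let $\|E\|$ be the number of intervals $[n,n+1)$, $n\in\mathbb Z$, that meet $E$.

A *$\delta$-matching* of $x,y\in\widetilde X$ is an increasing map $m:A\to[0,T]$, with $A\subset[0,T]$, such that $U_sx$ and $U_{m(s)}y$ are $\delta$-close in $X$ for all $s\in A$. For small $\delta$, each $s\in A$ determines a unique $\gamma(s)\in\Gamma$ such that $\gamma(s)U_{m(s)}y$ is $\delta$-close to $U_sx$ in $\widetilde X$. For the pair $(x,\gamma(s)y)$ we then have
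$$|\sigma_i(s)-m(s)|,\quad|\tau_i(s)|,\quad|b_i(s)|\ \le\ \delta',\tag{5}$$
where $\delta'\to0$ as $\delta\to0$. We always assume $\delta'\le\min(c_1,1/2)$.

An *$L$-block* is a set $E\subset A$ of diameter at most $L$ on which $\gamma$ is constant, together with a point $s_0\in E$ such that $L|b(s_0)|\le c_1$. Its *shear* is $\max_i\Lambda_i(s_0,L)$. All functions attached to a block refer to the pair $(x,\gamma y)$.

**Proposition 3.1.** *There is $c_2>0$ with the following property. Fix $c',C',\kappa,L_0>0$, and let $\delta$ be small enough in terms of these numbers. Consider a $\delta$-matching with $T\geq1$ and $\|A\|\ge c'T$. Assume that every $L$-block $E$ with $L\ge L_0$ and shear at least $c_2$ satisfies*
$$\|E\|\le C'L^{1-\kappa}.$$
*Then there is a $T$-block $E$ with $\|E\|\ge cc'T$.*

*Proof.* For $s\in A$, let $L(s)$ be the largest number $L=2^{-j}T$, $j\ge0$, such that $L|b(s)|\le c_1$. If $L(s)<T$, then $L(s)|b(s)|>c_1/2$. In that case $L(s)\ge c_1/(2\delta')$, and (2) bounds the shear at $(s,L(s))$ below by a constant $c_2$.

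Fix a value $L$ of this function, and cut $[0,T]^2$ into squares of side at most $c_1L$ by a grid. Since $m$ is increasing, its graph meets at most $CT/L$ squares. By Lemma 2.2, the times $s$ with $L(s)=L$ and $(s,m(s))$ in a given square all have the same $\gamma(s)$. They therefore form an $L$-block.

For small $\delta$, the blocks with $L<T$ contribute at most
$$\sum_{L=2^{-j}T\ge c_1/(2\delta')}\frac{CT}{L}\,C'L^{1-\kappa}\le\frac{c'T}2$$
to $\|A\|$. The rest of $A$ is a union of at most $C$ blocks of scale $T$. ∎

## 4. The entropies $h_{\rm pol}$ and $h_{\rm slow}$

Here there is a single surface, and $f_t$ has either parametrization.

**Theorem 1.** *The horocycle flow of a closed oriented negatively curved surface satisfies*
$$h_{\rm pol}=3,\qquad h_{\rm slow}=2+D.$$
*In particular, $h_{\rm slow}=h_{\rm pol}$ if and only if the curvature is constant.*

We compare Bowen balls and Hamming balls with the boxes
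$$Q_T(x,r)=\{u_qg_av_bx:\ |q|\le r,\ |a|\le r/T,\ \Lambda_T(x,b)\le r/T\}.$$
For fixed $r$, the diameter of $g_{-\log T}Q_T(x,r)$ tends to zero uniformly in $x$. So these boxes inject into $X$ for large $T$. By Lemma 2.3, for $\nu$-almost every $x$,
$$\mu(Q_T(x,r))=T^{-2-D+o(1)}.\tag{6}$$
Fix $B\ge1$ such that $\theta(x,BT)\ge T$ for all $x$ and all $T\ge1$.

**Lemma 4.1.** *Fix $r>0$ and let $T$ be large. Suppose that $|\tau(s_0)|\le r/T$ and $\Lambda(s_0,T)\le r/T$ for some $|s_0|\le BT$. Then on $[-BT,BT]$,*
$$|\tau(s)|+\Lambda(s,T)\le Cr/T,\qquad|b(s)|\le1/T,$$
*and the functions $\sigma(s)-s$ and $\Delta(s)$ have oscillation at most $Cr$. In particular,*
$$u_sQ_T(x,r)\subset Q_T(u_sx,Cr)\qquad(|s|\le BT).\tag{7}$$

*Proof.* By (2), $T|b(s_0)|\to0$. So Proposition 2.1 applies at $s_0$ with $L=3BT$, and $\Lambda(s_0,L)\le Cr/T$. It bounds $\tau$ and $b$ on $[s_0-L,s_0+L]$, and it bounds the two oscillations. Applying it at $s$ with scale $T$ gives $\Lambda(s,T)\le C\operatorname{osc}_{[s-T,s+T]}\tau\le Cr/T$.

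For (7), take $s_0=0$ and use $u_sy=u_{s-\sigma(s)}g_{\tau(s)}v_{b(s)}u_sx$. ∎

**Proposition 4.2.**

1. *For each $\delta>0$ there is $r>0$ such that, for large $T$, every $y\in Q_T(x,r)$ satisfies $d(f_tx,f_ty)<\delta$ on $[0,T]$.*
2. *There are $\delta_0,r_0>0$ with the following property for large $T$. If $d(f_tx,f_ty)<\delta_0$ in $X$ for a set of $t\in[0,T]$ of measure at least $T/2$, then a lift of $y$ belongs to $Q_T(x,r_0)$.*

*Proof.* In the first assertion, $\Delta(0)=\theta(y,\sigma(0))$ tends to zero with $r$. By Lemma 4.1, $\Delta$, $\tau$ and $b$ are uniformly small on $[0,BT]$. The assertion follows from
$$f_ty=f_{-\Delta(s)}g_{\tau(s)}v_{b(s)}f_tx,\qquad t=\theta(x,s).$$

For the second assertion, let $A$ be the set of $s$ such that $\theta(x,s)$ is one of the given times. Define $m$ by $\theta(y,m(s))=\theta(x,s)$. This is a $\delta_0$-matching on $[0,BT]$, with $\|A\|\ge cT$.

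Let $E$ be an $L$-block with shear $\Lambda>1/L$, and put $I=[s_0-L,s_0+L]$. For small $\delta_0$, (5) gives $|\Delta|\le1$ on $E$ and $|\tau|\le2$ on $I$. Let $0<\xi<1$. By Proposition 2.1(2), we have $|\tau|\ge c\xi^\beta\Lambda$ on $I$ outside an interval of length at most $\xi L$. On each of the at most two remaining intervals, $\tau$ has constant sign. By Proposition 2.1(3), the part of $E$ in either of them has diameter at most $C/(\xi^\beta\Lambda)$. Thus
$$\|E\|\le\xi L+\frac{C}{\xi^\beta\Lambda}.$$
Taking $\kappa=1/(1+\beta)$ and $\xi=(L\Lambda)^{-\kappa}$, we obtain
$$\|E\|\le CL(L\Lambda)^{-\kappa}.\tag{8}$$

If $\delta_0$ is small, Proposition 3.1 now gives a $BT$-block $E$ with $\|E\|\ge cT$. By (8), its shear is at most $C/T$. Hence $\operatorname{osc}_I\tau\le C/T$.

The set $E$ contains two points at distance at least $cT$, and $|\Delta|\le1$ at both. If $|\tau(s_0)|\ge2\operatorname{osc}_I\tau$, Proposition 2.1(3) gives $cT|\tau(s_0)|\le C$. So $|\tau(s_0)|\le C/T$ in all cases.

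Lemma 4.1 then gives $|\tau(0)|+\Lambda(0,T)\le C/T$ and $|\Delta(0)|\le C$. The last inequality implies $|\sigma(0)|\le C$. Therefore $\gamma y\in Q_T(x,r_0)$ for a constant $r_0$. ∎

*Proof of Theorem 1.*

**1. Proof of $h_{\rm pol}=3$.** Let $\hat v_\rho$ be the stable horocycle flow parametrized by length. Cover $X$ by finitely many small compact charts
$$\{u_qg_a\hat v_\rho z:\ |q|,|a|,|\rho|\le c\},$$
each of which injects into $X$. Their images under $g_{\log T}$ also cover $X$. In one of these images, put $x(q,a,\rho)=g_{\log T}u_qg_a\hat v_\rho z$. Then
$$u_{-Tq}\,x(q',a',\rho')=u_{T(q'-q)}\,g_{a'-a}\,v_b\,x(0,a,\rho),$$
where $\Lambda_T(x(0,a,\rho),b)\asymp|\rho'-\rho|$. By (7), two points $x,x'$ of the chart have the following properties:

- if their coordinates differ by at most $r/T$, then $x'\in Q_T(x,Cr)$;
- if $x'\in Q_T(x,r_0)$, then their coordinates differ by at most $C/T$.

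The first property and Proposition 4.2(1) give $N_T^{\rm top}(\delta)=O_\delta(T^3)$.

Conversely, suppose that $x,x'$ are $\delta_0$-close in $X$ for the Bowen metric. Then $\gamma x'\in Q_T(x,r_0)$ for some $\gamma$. Applying $g_{-\log T}$ shows that $\gamma=1$ when $T$ is large. So a grid of mesh $2C/T$ gives $cT^3$ points that are $\delta_0$-separated.

**2. Proof of $h_{\rm slow}\ge2+D$.** Take a partition with atoms of diameter less than $\delta_0$, and fix $\varepsilon<1/4$ and $\eta>0$. By (3) and (6), there is a set $Z$ with $\nu(Z)>1/2$ such that
$$\nu(Q_T(x,r_0))\le T^{-2-D+\eta}$$
for all $x\in Z$ and all large $T$. By Proposition 4.2(2), a Hamming $\varepsilon$-ball containing a point $x\in Z$ lies in the projection of $Q_T(x,r_0)$. Hence $N_T^{\rm Ham}\ge\frac14T^{2+D-\eta}$.

**3. Proof of $h_{\rm slow}\le2+D$.** Fix $\mathcal P$, $\varepsilon$ and $\eta$. Choose a compact subset of each atom so that their union $\Sigma$ has $\nu(\Sigma)>1-\varepsilon/4$. Let $\delta>0$ be smaller than the distances between these subsets, and let $r$ correspond to $\delta/2$ in Proposition 4.2(1).

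There is a set $Z$ with $\nu(Z)>1-\varepsilon$ such that, for large $T$, each $x\in Z$ spends more than $(1-\varepsilon/2)T$ of $[0,T]$ in $\Sigma$ and satisfies $\mu(Q_T(x,r))\ge T^{-2-D-\eta}$.

Take a maximal subset of $Z$ that is $\delta$-separated for the Bowen metric. Its boxes $Q_T(x,r)$ are disjoint, so it has at most $T^{2+D+\eta}$ points. Every point of $Z$ is at Bowen distance less than $\delta$ from one of them, and hence at Hamming distance less than $\varepsilon$. ∎

## 5. Ratner's invariant $\mathbf e$

We now consider products of flows in the Margulis parametrization.

**Theorem 2.** *Let $S_1,\dots,S_k$, $k\ge2$, be closed oriented negatively curved surfaces, at least one of which has nonconstant curvature. The product $U$ of their horocycle flows satisfies*
$$\mathbf e(U)=2k-2+D_1+\dots+D_k.$$
*In particular, $U$ is not standard.*

### 5.1. Sketch of proof

Assume that $S_1$ has nonconstant curvature, and put $\mathbf d=2k-2+\sum_iD_i$. Let $R_T(x;\lambda,r)$ be the set of points $(u_{q_i}g_{a_i}v_{b_i}x_i)_i$ such that
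$$|q_1|\le\lambda T,\quad|a_1|\le\lambda,\quad|q_i-q_1|\le r,\quad|a_i-a_1|\le\frac rT,\quad\Lambda_T(x_i,b_i)\le\frac rT$$
for all $i$. By Lemma 2.3, for almost every $x$ and fixed $\lambda,r>0$ and $\eta\in[0,1)$, its measure in $\widetilde X$ satisfies
$$\mu\big(R_T(x;\lambda,rT^\eta)\big)=T^{1+(k-1)(2\eta-1)+o(1)}\prod_iT^{-1-(1-\eta)D_i}=T^{-(1-\eta)\mathbf d+o(1)}.\tag{9}$$

We will compare Ratner balls with these boxes. A matching uses the same change of time in every factor, so the functions $\sigma_i$ nearly agree on each block. In constant curvature they can agree while being far from affine. This accounts for the smaller value $3k-3$ found in [KVW2].

Here, agreement would force the shears of the first two factors to be comparable over many consecutive scales. Their ratio evolves by the ergodic integrals of $\psi_1-\psi_2$, which are unbounded. Section 5.2 turns this into a bound on the size of a block with large shear. Section 5.3 deduces the theorem.

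### 5.2. Blocks with large shear are sparse

**Proposition 5.1.** *For each $\eta\in(0,1)$ there are $\kappa,L_0>0$ and a set $Y\subset X$ with $\mu(Y)>9/10$ such that the following holds. Suppose that $L\ge L_0$ and that a pair $x,y\in\widetilde X$ satisfies*
$$L|b(s_0)|\le c_1,\qquad\max_i|\tau_i(s_0)|\le1,\qquad\max_i\Lambda_i(s_0,L)\ge L^{\eta-1}.$$
*Put $I=[s_0-L,s_0+L]$ and*
$$F=\{s\in I:\ |\sigma_i(s)-\sigma_j(s)|\le1\text{ for all }i,j\}.$$
*Then $\|\{s\in F:U_sx\in Y\}\|\le L^{1-\kappa}$.*

*Proof.* Since $c_1\le c_0/2$, Proposition 2.1 applies at every $s\in I$ and every scale $\ell\in[1,L]$. It gives $|\tau_i|\le3$ on $[s-\ell,s+\ell]$, and
$$\Lambda_i(s,\ell)\ge c\operatorname{osc}_{I\cap[s-\ell,s+\ell]}\tau_i\ge c(\ell/L)^\beta\Lambda_i(s_0,L).\tag{10}$$

**Step 1: comparison of shears at one scale.** Say that $(s,\ell)$ is *full* if $F\cap[s-\ell,s+\ell]$ contains points $t_1<t_2<t_3$ whose two gaps are at least $\ell/5$. Consider the difference of slopes
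$$\frac{\sigma_i(t_3)-\sigma_i(t_2)}{t_3-t_2}-\frac{\sigma_i(t_2)-\sigma_i(t_1)}{t_2-t_1}.$$
The derivative $\sigma_i'=e^{\tau_i}$ is monotone. So the absolute value of this difference is at most the oscillation of $e^{\tau_i}$ on $[t_1,t_3]$, and at least half its oscillation on $[t_2,(t_2+t_3)/2]$. By Proposition 2.1(2), it is $\asymp\Lambda_i(s,\ell)$.

By the definition of $F$, the expressions for two indices $i,j$ differ by at most $20/\ell$. Hence
$$\Lambda_i(s,\ell)\le C_1\big(\Lambda_j(s,\ell)+1/\ell\big)\qquad\text{for all }i,j.$$
Taking for $i$ an index with the largest shear, we conclude that if $(s,\ell)$ is full and $\ell\max_i\Lambda_i(s,\ell)\ge2C_1$, then
$$\frac1{2C_1}\le\frac{\Lambda_1(s,\ell)}{\Lambda_2(s,\ell)}\le2C_1.\tag{11}$$

**Step 2: comparison of two scales.** Let $\ell'<\ell$ and $z=g_{-\log\ell}U_sx$. By (1),
$$\frac{\Lambda_i(s,\ell')}{\Lambda_i(s,\ell)}\asymp\exp\Big(-\int_0^{\log(\ell/\ell')}\psi_i(g_tz_i)\,dt\Big).$$
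If (11) holds at both scales, it follows that
$$\Big|\int_0^{\log(\ell/\ell')}\big(\psi_1(g_tz_1)-\psi_2(g_tz_2)\big)dt\Big|\le C_2,\tag{12}$$
where $C_2$ does not depend on the scales.

The average of $\psi_1$ for $\mu_1$ is $\chi_1>1$. The Liouville average of $\psi_2$ is the Liouville entropy, by Pesin's formula, so it is at most $1$. Taking generic points for these two measures, we find an integer $M\ge100$ such that the open set
$$\Omega=\Big\{z\in X:\int_0^{\log(M/10)}\big(\psi_1(g_tz_1)-\psi_2(g_tz_2)\big)dt>C_2\Big\}$$
is nonempty. Thus $\mu(\Omega)>0$.

**Step 3: holes in $F$.** Put $\eta'=\eta/(2+2\beta)$ and $W_N=\mathbb Z\cap[(1-\eta')N,N]$. The map $g_{-\log M}$ is mixing on $(X,\mu)$. By the ergodic theorem, there are $N_0$ and a set $Y$ with $\mu(Y)>9/10$ such that
$$\#\{n\in W_N:\ g_{-n\log M}z\in\Omega\}\ge\tfrac12\mu(\Omega)\eta'N\qquad(z\in Y,\ N\ge N_0).\tag{13}$$

Take $N=\lfloor\log_ML\rfloor$. An *interval of level $n$* is an interval $[jM^n,(j+1)M^n)$ with $j\in\mathbb Z$. It has $M$ *children* of level $n-1$.

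Let $s\in F$ and $n\in W_N$, and suppose that $g_{-n\log M}U_sx\in\Omega$. We claim that the interval of level $n$ containing $s$ has a child disjoint from $F$.

Suppose not, and put $\ell=M^n$ and $\ell'=10M^{n-1}$. Choosing points of $F$ in the first, a middle and the last child shows that $(s,\ell)$ is full. On one side of $s$ there are nine consecutive children within distance $\ell'$. Choosing points in the first, fifth and ninth of these shows that $(s,\ell')$ is full.

Both scales are at least $M^{-2}L^{1-\eta'}$. By (10), at either scale the product of the scale and the largest shear is at least $cM^{-2-2\beta}L^{\eta/2}$. This exceeds $2C_1$ for large $L$. So (11) holds at both scales, and (12) contradicts the definition of $\Omega$. This proves the claim.

**Step 4: counting.** We use the usual mass distribution argument for mean porous sets (compare [KR]). Give each interval of level $N$ that meets $F$ a mass equal to its length. The total mass is at most $4L$. Going down through the levels in $W_N$, share the mass of each interval equally among those of its children that meet $F$.

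The ratio of mass to length never decreases. It is multiplied by at least $M/(M-1)$ whenever a child misses $F$. By (13) and Step 3, this happens at least $\frac12\mu(\Omega)\eta'N$ times above each $s\in F$ with $U_sx\in Y$. The intervals of the last level that contain such points therefore have total length at most
$$4L\,(1-1/M)^{\mu(\Omega)\eta'N/2}.$$
This is at most $L^{1-\kappa}$ for a suitable $\kappa>0$ and all large $L$. These intervals have integer endpoints, so the proposition follows. ∎

### 5.3. Proof of Theorem 2

The flow $U$ is ergodic, being a product of mixing flows.

**1. Proof of $\mathbf e\ge\mathbf d$.** Fix $\eta\in(0,1)$ and take $Y,\kappa,L_0$ from Proposition 5.1. Increase $L_0$ so that $L_0^{\eta-1}\le c_2$. Take $\delta$ from Proposition 3.1 with $c'=1/2$ and $C'=1$. Let $\mathcal P$ have atoms of diameter less than $\delta$, and let $\varepsilon\le1/10$.

Suppose that $x$ spends at least $4T/5$ of $[0,T]$ in $Y$, and that $x$ and $y$ lie in a common Ratner ball. Composing their matchings with its center gives a $\delta$-matching of $x$ and $y$, whose domain has measure at least $(1-\varepsilon)(1-2\varepsilon)T\ge7T/10$. Restrict it to the set $A$ of times at which $U_sx\in Y$. Then $\|A\|\ge T/2$.

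By (5), each block is contained in the corresponding set $F$ of Proposition 5.1. That proposition therefore verifies the hypothesis of Proposition 3.1, and there is a $T$-block $E$ with $\|E\|\ge cT$. For large $T$ this exceeds $T^{1-\kappa}$. A second application of Proposition 5.1 gives
$$\Lambda_i(s_0,T)\le T^{\eta-1}\qquad\text{for all }i.$$

By Proposition 2.1, applied at $s_0$ and then at $0$,
$$\operatorname{osc}_{[0,T]}\tau_i\le CT^{\eta-1},\qquad\Lambda_i(0,T)\le CT^{\eta-1},\qquad|\tau_i(0)|\le2.$$
Consequently,
$$\sigma_i(s)=\sigma_i(0)+e^{\tau_i(0)}s+O(T^\eta)\qquad(0\le s\le T).$$
We have $|\sigma_i-\sigma_1|\le1$ at two points of $E$ whose distance is at least $cT$. It follows that
$$|\tau_i(0)-\tau_1(0)|\le CT^{\eta-1},\qquad|\sigma_i(0)-\sigma_1(0)|\le CT^\eta.$$
Also $|\sigma_1(0)|\le CT$, by (5). Thus a lift of $y$ belongs to $R_T(x;C,CT^\eta)$.

By the ergodic theorem and (9), there is a set $Z$ with $\mu(Z)>1/2$ such that, for large $T$, every Ratner ball meeting $Z$ has measure at most $T^{-(1-\eta)\mathbf d+\eta}$. Hence
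$$N_T^{\rm Rat}(\mathcal P,\varepsilon)\ge\tfrac25\,T^{(1-\eta)\mathbf d-\eta}.$$
Letting $\eta\to0$ gives $\mathbf e\ge\mathbf d$.

**2. Proof of $\mathbf e\le\mathbf d$.** Fix $\mathcal P$, $\varepsilon$ and $\eta$. Choose compact subsets of the atoms, at mutual distance greater than some $\delta>0$, whose union $\Sigma$ has $\mu(\Sigma)>1-\varepsilon/10$. Let $r$ be small in terms of $\delta$ and $\varepsilon$. Applying $g_{-\log T}$ shows that $R_T(x;r,r)$ injects into $X$ for large $T$.

Let $y\in R_T(x;r,r)$. Proposition 2.1 gives, for $|s|\le2T$,
$$|\tau_i(s)-a_1|\le Cr/T,\qquad|b_i(s)|\le1/T,\qquad\sigma_i(s)=e^{a_1}s-q_1+O(r).$$
So $U_sx$ and $U_{e^{a_1}s-q_1}y$ are $\delta/2$-close for these $s$.

If the boxes of $x$ and $x'$ meet in $X$, we compose one such change of time with the inverse of the other. We get an affine map $m$ with
$$m'=1+O(r),\qquad m(0)=O(rT),\qquad d(U_sx,U_{m(s)}x')<\delta\quad(0\le s\le T).$$
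Suppose moreover that both points spend at least $(1-\varepsilon/5)T$ of $[0,T]$ in $\Sigma$. Restrict $m$ to the times $s$ for which $m(s)\in[0,T]$ and both $U_sx$ and $U_{m(s)}x'$ lie in $\Sigma$. For small $r$, this shows that $x$ and $x'$ are $(\varepsilon,\mathcal P)$-matchable.

By the ergodic theorem and (9), there is a set $Z$ with $\mu(Z)>1-\varepsilon$ whose points, for large $T$, satisfy this condition on $\Sigma$ and have $\mu(R_T(x;r,r))\ge T^{-\mathbf d-\eta}$. A maximal family of points of $Z$ with disjoint boxes has at most $T^{\mathbf d+\eta}$ elements. Their Ratner balls cover $Z$. Hence $\mathbf e\le\mathbf d$. ∎

## 6. The values of $D$

Erchenko and Katok determined the possible pairs of Liouville and topological entropies of negatively curved surfaces [EK]. We need the corresponding statement for $D$. The metric is no longer normalized.

**Theorem 3.** *On each closed oriented surface of genus $G\ge2$, every number in $(0,1]$ equals $h_{\rm top}/\chi$ for some smooth negatively curved metric.*

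*Proof.* Write a negatively curved metric as $e^{2w}g_{\rm hyp}$ with $g_{\rm hyp}$ hyperbolic. The metrics $e^{2tw}g_{\rm hyp}$, $0\le t\le1$, have curvature $e^{-2tw}(-1-t\nabla^2_{\rm hyp}w)<0$, where $\nabla^2_{\rm hyp}$ is the hyperbolic Laplacian.

The pressure $P(-\lambda\varphi)$ depends continuously on the metric [Co], and it is convex and differentiable in $\lambda$. Its value and derivative at $0$ are $h_{\rm top}$ and $-\chi$, so both are continuous along this path. It therefore suffices to find metrics for which $h_{\rm top}$ is bounded and $\chi\to\infty$.

**Step 1: the metrics.** Glue the sides of a regular hyperbolic $4G$-gon with angles $\pi/G$. This gives a surface with one cone point $p$ of angle $4\pi$. Near $p$ the metric is $dr^2+4\sinh^2r\,d\omega^2$, with $\omega\in\mathbb R/2\pi\mathbb Z$.

For small $\varepsilon$, replace it by $dr^2+\Phi(r)^2d\omega^2$, $r\ge-\varepsilon$, where $\Phi$ is smooth, $\Phi''>0$ for $r>-\varepsilon$, and
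$$\Phi(r)=\varepsilon\sinh(1+r/\varepsilon)\quad(r\le0),\qquad\Phi(r)=2\sinh r\quad(r\ge10\varepsilon).$$
Such a function exists because the slope of the chord over $[0,10\varepsilon]$ tends to $(20-\sinh1)/10$, which lies strictly between $\cosh1$ and $2$.

The new metric is smooth and negatively curved. Writing $p$ again for the center, its curvature on $B(p,\varepsilon)$ is $-\varepsilon^{-2}$. These metrics are uniformly bi-Lipschitz to the cone metric. So their diameters and topological entropies are bounded, and so is $d(p,\gamma p)$ for each fixed $\gamma\in\Gamma$, where $p$ also denotes a lift.

**Step 2: two arcs at infinity.** Take two opposite sectors at $p$, each of opening $1/20$ in $\omega$. Each contains two rays of the cone metric that meet no other cone point. Their endpoints are distinct, since the universal cover of the cone metric is CAT($-1$).

The rays of the smooth metrics with the same directions agree with these on longer and longer segments, and they are uniform quasi-geodesics. Their endpoints therefore converge. It follows that there are fixed open arcs $V_\pm\subset\partial\Gamma$ which, for small $\varepsilon$, are seen from $p$ within the two sectors.

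Let $m_p$ be the Patterson–Sullivan probability measure at $p$. Finitely many translates of $V_\pm$ cover $\partial\Gamma$, and
$$m_p(\gamma V_\pm)\le e^{h_{\rm top}d(p,\gamma p)}m_p(V_\pm).$$
Hence $m_p(V_\pm)$ is bounded below independently of $\varepsilon$.

**Step 3: expansion.** A geodesic from $V_-$ to $V_+$ forms with $p$ a triangle whose angle at $p$ is at least $\pi-1/20$. By Gauss–Bonnet, the integral of $|K|$ over this triangle is at most $1/20$. If the geodesic avoided $B(p,\varepsilon/2)$, the triangle would contain a sector of this disc on which the integral is at least $\frac\pi2(\cosh\frac12-1)>\frac1{20}$.

So the geodesic enters $B(p,\varepsilon/2)$, and it spends time at least $\varepsilon$ in $B(p,\varepsilon)$. The Riccati equation gives $\varphi\ge\varepsilon^{-1}\tanh1$ when it leaves that ball. The length of an unstable Jacobi field is a convex function of time. Hence the integral of $\varphi$ over the next unit of time is at least $\log\frac1{2\varepsilon}$.

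**Conclusion.** In Hopf coordinates the lift of $\mu$ is [Ro]
$$\mathcal Z^{-1}e^{2h_{\rm top}(\xi|\xi')_p}\,dm_p(\xi)\,dm_p(\xi')\,dt.$$
The Gromov product $(\xi|\xi')_p$ lies between $0$ and the distance from $p$ to the geodesic $(\xi,\xi')$. Integrating over a fundamental domain shows that $\mathcal Z$ is bounded above independently of $\varepsilon$.

The unit segments of Step 3 lie over $B(p,2)$, which projects to the surface with bounded multiplicity. Since $\varphi>0$, Steps 2 and 3 show that $\chi=\int\varphi\,d\mu$ is at least a fixed positive multiple of $\log\frac1{2\varepsilon}$. ∎

**Corollary 6.1.** *On each closed oriented surface of genus at least two, the slow entropies of horocycle flows fill the interval $(2,3]$. In the Margulis parametrization, the Ratner invariants of their Cartesian squares fill the interval $(2,4)$. In particular, these squares represent a continuum of Kakutani classes, none of which is standard.*

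*Proof.* The first statement follows from Theorems 1 and 3. In nonconstant curvature, Theorem 2 gives $\mathbf e(u\times u)=2+2D$, and $D$ ranges over $(0,1)$. In constant curvature the value is $3$ [KVW2]. ∎
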